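\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\im}{{\rm i}}
\newcommand{\orb}{{\mathscr O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\coker}{coker}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\title{Existence of Four-Dimensional Orbifold Indices\\ and the Anti-Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that, on the product of a spindle and a torus with no R-symmetry flux through the torus, $\mathcal N=1$ supersymmetry forces the topological twist whenever the metric has no real null vectors. This covers all Riemannian and all Kontsevich--Segal allowable metrics, and no isometry is assumed. Outside this class the anti-twist does occur: we construct a real Lorentzian background that realizes it, together with a complex Euclidean continuation. We then compute the chiral-multiplet one-loop determinant on every complex toric background with non-degenerate orbits, and show that its spectrum is discrete exactly when the toric data can be realized by a Riemannian metric. As applications we disprove the conjectured formula for the anti-twisted determinant, correct the branched lens index by an R-symmetry holonomy, and recover the three-dimensional anti-twisted spindle index as a limit.
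\end{abstract}

\tableofcontents

\section{Introduction and Summary}

A supersymmetric index can be defined as a trace over BPS states or as a path integral on a curved background, and localization \cite{Pestun} reduces the path integral to the equivariant index of a first-order operator. Both definitions need a background that preserves supersymmetry. On a spindle $\Sigma=\mathbb{WCP}^1_{[n_+,n_-]}$ with azimuthal symmetry, the R-symmetry flux of such a background is, up to orientation \cite{FGS},
\begin{align}\label{eq:flux}
 \mathfrak f_R=\frac1{2\pi}\int_\Sigma \dd A=\frac{\chi_\sigma}{2}~,\qquad \chi_\sigma=\frac1{n_-}+\frac{\sigma}{n_+}~,
\end{align}
where $\sigma=+1$ is the twist and $\sigma=-1$ is the anti-twist. Both options have been realized and localized in three dimensions \cite{IMP1,IMP2} and in two \cite{Jeon}. The four-dimensional anti-twist is of particular interest because it is the one suggested by D3-branes wrapped on a spindle \cite{D3}.

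Four-dimensional orbifold indices were introduced by Pittelli \cite{P}. He computed one-loop determinants for a family of Riemannian metrics on twisted $\Sigma\times T^2$, and for another on $\Lambda\times S^1$, where $\Lambda$ is a branched lens space. For the anti-twist he found no background, and conjectured that a chiral multiplet contributes
\begin{align}\label{eq:conj}
 Z_{\rm conj}=e^{2\pi\im\Psi}\,\frac{\Gamma_e\big(z\,q^{(\fb-1)/2};q,p\big)}{\Gamma_e\big(z^{-1}q^{(1+\fb)/2};q,p\big)}~,\qquad
 \Gamma_e(z;q,p)=\prod_{j,k\ge0}\frac{1-z^{-1}q^{j+1}p^{k+1}}{1-z\,q^jp^k}~.
\end{align}
Here $q=e^{2\pi\im\omega}$ and $p=e^{2\pi\im\tau}$ are the fugacities for rotations of $\Sigma$ and translations of $T^2$, $z$ is the gauge fugacity, $\fb$ is an integer fixed by the fluxes and $\Psi$ is a polynomial in $\log z$. The strongest obstruction we know of is in Appendix D of \cite{Arav}, which excludes the anti-twist on $\mathbb R^{1,1}\times\Sigma$ assuming $ISO(1,1)\times U(1)$ symmetry. It leaves open less symmetric backgrounds and complex metrics. The latter are the natural candidates, since the three-dimensional anti-twist of \cite{IMP1} uses them.

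This paper settles the question, and extends the determinants of \cite{P} to general toric backgrounds. We call a complex metric \emph{admissible} if $g(X,X)\neq0$ for every real tangent vector $X\ne0$. Riemannian metrics are admissible, and so are the allowable metrics of Kontsevich and Segal \cite{KS}.

\begin{result}\label{r1}
Equip $\Sigma\times T^2$ with any admissible metric and any complex R-symmetry connection without flux through $T^2$. A non-trivial solution of the $\mathcal N=1$ conformal Killing spinor equation has no zeros, and it can exist only if $\mathfrak f_R=\pm\chi_+/2$. If $n_\pm>1$, the complex structure that it defines belongs to the family, labelled by $(\tau,\omega)$, that is used in \cite{P}.
\end{result}

The admissibility hypothesis cannot be dropped. Let $\theta\in[0,\pi]$ and $\varphi$ be polar coordinates on $\Sigma$, and let $f(\theta)>0$ be smooth and even about both poles, with $f(0)=n_+$ and $f(\pi)=n_-$.

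\begin{result}\label{r2}
The fields
\begin{align}
 \dd s^2&=-\dd t^2+f^2\dd\theta^2+\sin^2\theta\,(\dd\varphi-\dd t)^2+(\dd x-\cos\theta\,\dd t)^2~,\nonumber\\
 A&=\frac{\cos2\theta\,\dd\varphi-2\cos\theta\,\dd x}{2f}~,\qquad
 V^\mu\partial_\mu=-\frac{\partial_\varphi+2\cos\theta\,\partial_x}{2f}\label{eq:bg}
\end{align}
form a real, globally hyperbolic background of new minimal supergravity on $\mathbb R\times S^1\times\Sigma$ with two supercharges and $\mathfrak f_R=\chi_-/2$. It has a complex continuation to $\Sigma\times T^2$ for all $\tau$ and $\omega$.
\end{result}

To find out whether an index exists on such a background, we localize on a general toric orbifold $\orb\times S^1$. Its data are the lattice $N\cong\mathbb Z^3$ of the three-torus that acts on it, the null Killing vector $K\in N\otimes\mathbb C$, and the primitive generators $v_\pm\in N$ of the two circles that collapse, with orbifold orders $d_\pm$. The signs of $v_\pm$ are fixed by the Killing spinors. A chiral multiplet is described by two integers $\fp_\pm$ and a complex holonomy $u$.

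\begin{result}\label{r3}
For any toric complex metric whose three-dimensional orbits are non-degenerate, the one-loop determinant of a chiral multiplet is
\begin{align}\label{eq:master}
 Z^{\rm CM}=\frac{\prod_{m\in N^*:\;k_+<0,\;k_-<0}\big(\pair mK+u\big)}{\prod_{m\in N^*:\;k_+\ge0,\;k_-\ge0}\big(\pair mK+u\big)}~,\qquad k_\pm=d_\pm\pair m{v_\pm}-\fp_\pm~.
\end{align}
With $\Delta_\pm=\det(\Real K,\Imag K,v_\pm)$, the following conditions are equivalent:
\begin{itemize}
 \item[(a)] $\Delta_+\Delta_-<0$;
 \item[(b)] for all $\fp_\pm$, the eigenvalues in \eqref{eq:master} form a discrete set with finite multiplicities;
 \item[(c)] the data $(K,v_\pm)$ are realized by an admissible toric background;
 \item[(d)] the data $(K,v_\pm)$ are realized by a Riemannian toric background.
\end{itemize}
\end{result}

On twisted $\Sigma\times T^2$, equation \eqref{eq:master} gives the formula of \cite{P} for all of these metrics. The anti-twist always violates (a), and for generic $\omega$ no meromorphic function has the required zeros and poles. In particular the conjecture \eqref{eq:conj} is false. We also give a second disproof, based on large gauge invariance, which makes no assumption on the metric.

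On $\Lambda\times S^1$, with $n$ units of flux for the circle fibration, we find
\begin{align}\label{eq:lens}
 Z^{\rm CM}_{\Lambda\times S^1}\doteq\frac{\prod_{i,j\ge0:\;n_+j-n_-i\,\equiv\,\fh+n_--n_+}\big(1-z^{-1}q_1^{i+1}q_2^{j+1}\big)}{\prod_{i,j\ge0:\;n_-i-n_+j\,\equiv\,\fh}\big(1-z\,q_1^{i}q_2^{j}\big)}~,
\end{align}
where the congruences are modulo $n$ and $\fh\in\mathbb Z_n$ labels the bundle. The symbol $\doteq$ means equality up to the exponential of a polynomial of degree at most three in $\log z$, which depends on the regularization. The shift by $n_--n_+$ is absent from the formula in \cite{P}, which therefore holds only when $n$ divides $n_--n_+$. As $n\to\infty$, \eqref{eq:lens} tends to the anti-twisted determinant of \cite{IMP1}. The anti-twisted spindle index thus has a four-dimensional uplift, but the extra circle has to be fibred non-trivially over $\Sigma$.

Several ingredients come from earlier work. The link between Killing spinors and complex structures for Riemannian metrics is due to \cite{KTZ,DFS}, and the link with null Killing vectors in Lorentzian signature to \cite{CKMTZ}. Complex structures on smooth $S^2\times T^2$ were discussed in this context in \cite{CDFK}, and zeros of conformal Killing spinors of real metrics in \cite{BGR,Lis}. When $v_\pm$ are independent and (a) holds, \eqref{eq:master} is, up to finitely many theta factors, the gamma function that \cite{FHRZ} attach to the wedge $(v_+,-v_-)$, and (a) corresponds to its domain of convergence. Related gluing constructions appear in \cite{Gadde,JLLL}. A coincidence between allowability and convergence of the index has been found for black hole saddles in \cite{BGM,BGJM,KL}.

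Our results concern $\mathcal N=1$ backgrounds, and not those of extended supergravity with further auxiliary fields. On complex metrics we follow \cite{IMP1} in defining the one-loop determinant by the usual cohomological formula. We do not recompute the polynomial prefactors or perform the gauge integrals. A natural next question is whether \eqref{eq:bg} is the conformal boundary of a black string with the anti-twisted horizon of \cite{D3}.

\paragraph{Outline.}
Section \ref{sec:bg} treats supersymmetry for complex metrics, proves Result \ref{r1}, describes toric backgrounds and proves Result \ref{r2}. Section \ref{sec:loc} proves Result \ref{r3} and applies it to $\Sigma\times T^2$ and $\Lambda\times S^1$.

\section{Background Geometry}\label{sec:bg}

\subsection{Supersymmetry with a Complex Metric}\label{sec:complex}

Let $M$ be a real oriented four-orbifold. Smoothness is always meant in orbifold charts. A complex metric is a smooth non-degenerate symmetric bilinear form on $T_{\mathbb C}M$, with a choice of $\sqrt{\det g}$. Lorentzian metrics are a special case. A metric is allowable in the sense of \cite{KS} if at each point it is diagonal in a real basis, with entries obeying $\sum_i|\arg\lambda_i|<\pi$. The $\lambda_i$ then lie in an open half-plane, so allowable metrics are admissible.

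We write $T_{\mathbb C}M=S_+\otimes S_-$ and denote the R-symmetry line bundle by $\mathcal R$. Only the products $S_\pm\otimes\mathcal R^{\pm1}$, in which $\zeta$ and $\wt\zeta$ take values, need exist globally. We use the conventions of \cite{DFS}, in which $\sigma_\mu\wt\sigma_\nu=-g_{\mu\nu}+2\sigma_{\mu\nu}$. The Killing spinor equations of new minimal supergravity are
\begin{align}
 (\nabla_\mu-\im A_\mu)\zeta+\im V_\mu\zeta+\im V^\nu\sigma_{\mu\nu}\zeta&=0~,\nonumber\\
 (\nabla_\mu+\im A_\mu)\wt\zeta-\im V_\mu\wt\zeta-\im V^\nu\wt\sigma_{\mu\nu}\wt\zeta&=0~,\label{eq:kse}
\end{align}
with $\nabla_\mu V^\mu=0$. The conformal Killing spinor equation is
\begin{align}\label{eq:cks}
 D_\mu\zeta=\sigma_\mu\eta~,\qquad D_\mu=\nabla_\mu-\im A^C_\mu~,
\end{align}
where $\eta=-\frac14\wt\sigma^\nu D_\nu\zeta$. A solution of the first equation in \eqref{eq:kse} solves \eqref{eq:cks} with $A^C=A-\frac32V$, and $A^C$ has the same fluxes as $A$. Reversing the orientation exchanges the two chiralities.

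Nowhere vanishing spinors define two-dimensional totally null subbundles of $T_{\mathbb C}M$,
\begin{align}
 \Pi=\zeta\otimes S_-=\{X:\,X^\mu\wt\sigma_\mu\zeta=0\}~,\qquad \wt\Pi=S_+\otimes\wt\zeta~.
\end{align}
These intersect along $K^\mu=\zeta\sigma^\mu\wt\zeta$ and are the only totally null planes that contain $K$. The lines spanned by $\zeta$ and $\wt\zeta$ in $S_\pm$ are isomorphic to $\mathcal R^{\mp1}$, so
\begin{align}\label{eq:bundles}
 \det\Pi\cong\mathcal R^{-2}~,\qquad \wt\Pi/K\cong\mathcal R^{2}~.
\end{align}

\paragraph{Backgrounds from a null Killing vector.}
The following construction extends those of \cite{DFS,CKMTZ} to complex metrics. Since $\sigma_{\mu\nu}$ and $\wt\sigma_{\mu\nu}$ have opposite duality, the last terms in the two equations \eqref{eq:kse} are the same shift of the spin connection. Thus \eqref{eq:kse} reads
\begin{align}\label{eq:parallel}
 \widehat\nabla\zeta=\im(A-V)\zeta~,\qquad\widehat\nabla\wt\zeta=-\im(A-V)\wt\zeta~,
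\end{align}
where $\widehat\nabla_X=\nabla_X+B_X$ and $g(B_XY,Z)=\frac12H(X,Y,Z)$. The torsion three-form is $H=\pm2\im\star V$, with a sign that depends only on conventions.

Let $K$ be a nowhere vanishing null Killing vector, and let $\varpi$ be a one-form with $\iota_K\varpi=1$ and $\mathcal L_K\varpi=0$. Set
\begin{align}\label{eq:H}
 H=\varpi\wedge\dd K^\flat~.
\end{align}
We have $\iota_K\dd K^\flat=\mathcal L_KK^\flat-\dd\,g(K,K)=0$, so $\iota_KH=\dd K^\flat$. For a Killing vector this is the statement $\widehat\nabla K=0$. Also $\iota_K\dd\varpi=0$, so the four-form $\dd H$ is annihilated by $\iota_K$ and vanishes. Hence $\nabla_\mu V^\mu=0$.

Being null, $K$ factorizes locally as $\zeta\sigma\wt\zeta$. The factors are unique up to $(\zeta,\wt\zeta)\to(c\,\zeta,c^{-1}\wt\zeta)$, and these rescalings are the transition functions of $\mathcal R$. The equation $\widehat\nabla(\zeta\otimes\wt\zeta)=0$ then implies \eqref{eq:parallel} for a unique connection $A$. We have obtained a background with two supercharges.

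We will need one property of $A$. Since $B_XK=-B_KX$, the equation $\widehat\nabla K=0$ gives $\nabla_XK=B_KX$, so $\mathcal L_K=\nabla_K-B_K$ on spinors. In a gauge where $\mathcal L_K\zeta=0$ we find, using $K^\mu\wt\sigma_\mu\zeta=0$,
\begin{align}
 \widehat\nabla_K\zeta=2B_K\zeta=2\im K^\mu V^\nu\sigma_{\mu\nu}\zeta=-\im(\iota_KV)\zeta~.
\end{align}
Comparison with \eqref{eq:parallel} shows that in this gauge
\begin{align}\label{eq:iKA}
 \iota_KA=0~.
\end{align}

\subsection{Supersymmetry on Admissible $\Sigma\times T^2$}

We now prove Result \ref{r1}. Let $M=\Sigma\times T^2$, let $g$ be admissible, and let $\zeta\not\equiv0$ be a section of $E=S_+\otimes\mathcal R$ that solves \eqref{eq:cks}.

\paragraph{Absence of zeros.}
Differentiating \eqref{eq:cks} gives
\begin{align}
 [D_\mu,D_\nu]\zeta=\sigma_\nu D_\mu\eta-\sigma_\mu D_\nu\eta~.
\end{align}
The algebraic map $\beta_\mu\mapsto\sigma_\nu\beta_\mu-\sigma_\mu\beta_\nu$ is injective. Indeed, contraction with $\wt\sigma^\nu$ gives $-2\beta_\mu+\wt\sigma_\mu\sigma^\nu\beta_\nu$, and a further contraction with $\sigma^\mu$ gives $-6\sigma^\nu\beta_\nu$. Therefore $D_\mu\eta$ is a linear function of $\zeta$, with coefficients built from the curvatures. The pair $(\zeta,\eta)$ obeys a linear ordinary differential equation along every curve, so $\eta\neq0$ at every zero of $\zeta$.

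At a zero, the derivative of $\zeta$ is the real-linear map
\begin{align}\label{eq:deriv}
 T_PM\to E_P~,\qquad X\mapsto X^\mu\sigma_\mu\eta~.
\end{align}
A vector in the kernel is null, so by admissibility \eqref{eq:deriv} is an isomorphism. This is true for every point $P$ and every $\eta\neq0$, and the space of such pairs is connected. Hence the determinant of \eqref{eq:deriv} has a fixed sign. All zeros are therefore non-degenerate and have the same index. The orbifold Poincar\'e--Hopf formula, which equates the Euler number of a bundle with the sum of the indices of a section weighted by isotropy \cite{Satake}, gives
\begin{align}\label{eq:PH}
 \int_Mc_2(E)=\pm\sum_{P:\,\zeta(P)=0}\frac1{|\Gamma_P|}~,
\end{align}
where $\Gamma_P$ is the isotropy group of $P$.

To evaluate the left-hand side, note that $T_{\mathbb C}M\cong{\rm Hom}(S_-\otimes\mathcal R,E)$. A translation $\partial_x$ of $T^2$ is a real nowhere vanishing vector field, so it is nowhere null, and Clifford multiplication by it identifies $S_-\otimes\mathcal R$ with $E$. Thus $T_{\mathbb C}M\cong{\rm End}\,E$ and
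\begin{align}
 4c_2(E)-c_1(E)^2=c_2(T_{\mathbb C}M)=0
\end{align}
in real cohomology, because $TM$ is pulled back from $\Sigma$. Finally, $c_1(E)=2c_1(\mathcal R)$, and $\int_Mc_1(\mathcal R)^2$ is twice the product of the fluxes through $\Sigma$ and $T^2$, which is zero. The sum in \eqref{eq:PH} is therefore empty.

\paragraph{Complex structure.}
The bundle $\Pi$ is now defined on all of $M$. Let $X,X'$ be local sections of it. Applying $D_X$ to $X'^\mu\wt\sigma_\mu\zeta=0$ gives
\begin{align}
 (\nabla_XX')^\mu\,\wt\sigma_\mu\zeta=-X'^\mu\wt\sigma_\mu\,X^\nu\sigma_\nu\eta=0~,
\end{align}
since $X^\nu\sigma_\nu\eta$ is proportional to $\zeta$. Hence $\Pi$ is involutive. Moreover $\Pi\cap\overline\Pi=0$, because a non-zero subspace that is invariant under conjugation contains a non-zero real vector, and vectors in $\Pi$ are null. By the Newlander--Nirenberg theorem, $T^{0,1}M=\Pi$ is a complex structure. By \eqref{eq:bundles},
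\begin{align}\label{eq:c1}
 c_1(T^{1,0}M)=2c_1(\mathcal R)~.
\end{align}

Let $T_\pm$ be the two tori over the poles of $\Sigma$. If $n_\pm>1$, the group $\mathbb Z_{n_\pm}$ acts holomorphically on a chart and fixes a real surface. In suitable holomorphic coordinates it is then generated by $(\xi,\xi')\mapsto(e^{2\pi\im/n_\pm}\xi,\xi')$. Using $(\xi^{n_\pm},\xi')$ as coordinates, the space underlying $M$ becomes a smooth compact complex surface $\mathcal S$, homeomorphic to $S^2\times T^2$. Each $T_\pm$ with $n_\pm>1$ is a smooth complex curve in it, and
\begin{align}\label{eq:orbc1}
 c_1(T^{1,0}M)=c_1(\mathcal S)-\sum_\pm\Big(1-\frac1{n_\pm}\Big)[T_\pm]~.
\end{align}

\paragraph{R-symmetry flux.}
We use three standard facts \cite[Sections IV.3, I.13, III.11]{BHPV}.
\begin{itemize}
\item A compact complex surface with even $b_1$ is K\"ahler.
\item If $b_1=2$, its Albanese map is a surjection with connected fibres onto an elliptic curve, and it induces an isomorphism on $H_1$ modulo torsion.
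\item For a fibration over a curve $\mathcal B$ with general fibre $F$, the Euler number of the surface is $e(\mathcal B)e(F)+\sum_s\big(e(F_s)-e(F)\big)$. Each singular fibre $F_s$ contributes a strictly positive amount, unless it is a multiple of a smooth elliptic curve.
\end{itemize}
Since $\pi_1(\mathcal S)=\mathbb Z^2$, the Albanese map $\mathcal S\to\mathcal B$ is an isomorphism on fundamental groups. Its fibre is Poincar\'e dual to the cup product of two generators of $H^1(\mathcal S,\mathbb Z)$, so $[F]=\pm[\Sigma\times{\rm pt}]$. This class is primitive, so there are no multiple fibres. Since $e(\mathcal S)=e(\mathcal B)=0$, there are no singular fibres at all. The homotopy sequence of the resulting fibre bundle, with $\pi_2(\mathcal B)=0$, shows that $F$ is simply connected. Hence $F=\mathbb P^1$ and $c_1(\mathcal S)\cdot F=2$.

Topologically $T_\pm\cdot F$ is $1$ or $-1$. When $n_\pm>1$ both curves are complex, so the number is $+1$. Equations \eqref{eq:c1} and \eqref{eq:orbc1} now give
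\begin{align}
 2\,c_1(\mathcal R)\cdot F=2-\Big(1-\frac1{n_+}\Big)-\Big(1-\frac1{n_-}\Big)=\chi_+~.
\end{align}
Thus $\mathfrak f_R=\pm\chi_+/2$. Since $|\chi_-|<\chi_+$, the anti-twist is excluded for all $n_\pm$.

If both $n_\pm>1$, the curves $T_\pm$ are disjoint sections of the $\mathbb P^1$-bundle $\mathcal S\to\mathcal B$. The bundle is then the compactification of a line bundle of degree $T_+\cdot T_+=0$, which admits a flat unitary connection. So $\mathcal S=(\mathbb P^1\times\mathbb C)/\mathbb Z^2$, where $\mathbb Z^2$ acts on $\mathbb C$ by translations and on $\mathbb P^1$ by rotations about the poles. This is the complex structure of \cite{P}: the lattice gives $\tau$ and the two rotation angles give $\omega$. This completes the proof of Result \ref{r1}.

\subsection{Supersymmetry on Toric $\orb\times S^1$}\label{sec:toric}

Let $T^3=(N\otimes\mathbb R)/2\pi N$. We form $M$ from $[0,\pi]\times T^3$ by collapsing the circle generated by $v_+$ at $\theta=0$ and the circle generated by $v_-$ at $\theta=\pi$. We call the two ends poles. Near a pole we choose angles $(\phi,x^1,x^2)$ on $T^3$ with $\partial_\phi=v_\pm$. The orbifold chart is $\mathbb C\times T^2$, with group $\mathbb Z_{d_\pm}$ and coordinate
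\begin{align}
 \xi=\varrho\,e^{\im\alpha}~,\qquad\alpha=\phi/d_\pm~,\qquad\varrho=\theta\ \text{ or }\ \pi-\theta~.
\end{align}
Then $M=\orb\times S^1$, where $\orb$ is a spindle times a circle if $v_+=\pm v_-$, and the quotient of $S^3$ by a finite subgroup of $U(1)^2$ otherwise. All circle bundles over a spindle are included.

A \emph{toric background} is a $T^3$-invariant complex metric together with a vector $K\in N\otimes\mathbb C$ that is null and nowhere vanishing on $M$. Section \ref{sec:complex} makes it supersymmetric, since we may take $\varpi=g_0(\overline K,\cdot)/g_0(\overline K,K)$ for any invariant Riemannian metric $g_0$.

At a pole, rotational invariance makes $\partial_\xi$ and $\partial_{\bar\xi}$ null and orthogonal to $T^2$, while $K$ is tangent to $T^2$. The two totally null planes through $K$ are therefore spanned by $K,\partial_\xi$ and by $K,\partial_{\bar\xi}$. Reversing $v_\pm$ exchanges $\xi$ and $\bar\xi$. We fix the signs of $v_\pm$ by requiring that
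\begin{align}\label{eq:sign}
 \wt\Pi={\rm span}(K,\partial_{\bar\xi})\quad\text{at both poles.}
\end{align}

Let $\wt Y$ be an invariant section of $\wt\Pi\otimes\mathcal R^{-2}$ that is everywhere independent of $K$. It exists by \eqref{eq:bundles}. Define $Y$ from $\Pi$ in the same way, with $g(Y,\wt Y)=1$. On $0<\theta<\pi$ we work in a $T^3$-invariant gauge, so that \eqref{eq:iKA} holds. In this gauge $\wt Y$ behaves near a pole as $e^{-\im\alpha}\partial_{\bar\xi}$. It has R-charge $-2$, so regularity of $A$ means
\begin{align}\label{eq:Apole}
 \iota_{v_\pm}A\to\frac1{2d_\pm}\quad\text{at the poles.}
\end{align}
On $\Sigma\times T^2$ we have $d_\pm=n_\pm$ and, up to an overall sign,
\begin{align}\label{eq:spindledata}
 v_+=-\sigma\,\partial_\varphi~,\qquad v_-=\partial_\varphi~.
\end{align}
Equation \eqref{eq:Apole} then reproduces \eqref{eq:flux}.

We say that the orbits are \emph{non-degenerate} if $g^{\theta\theta}\neq0$ for $0<\theta<\pi$. Completing $K,Y,\wt Y$ to a null frame and using $K^\theta=0$ gives $g^{\theta\theta}=2Y^\theta\wt Y^\theta$. The condition thus says that $Y^\mu D_\mu$ and $\wt Y^\mu D_\mu$ are transversally elliptic for the action of $T^3$, which is what the index theorem requires. It is automatic for admissible metrics, where each null plane spans $T_{\mathbb C}M$ together with its conjugate.

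\subsection{Supersymmetry on Anti-Twisted $\Sigma\times T^2$}\label{sec:anti}

We now prove Result \ref{r2}. The metric \eqref{eq:bg} can be written as
\begin{align}
 \dd s^2=-2\lambda\,\dd t+f^2\dd\theta^2+\sin^2\theta\,\dd\varphi^2+\dd x^2~,\qquad\lambda=\cos\theta\,\dd x+\sin^2\theta\,\dd\varphi~.
\end{align}
The one-form $\lambda$ is smooth on $\Sigma\times S^1$, so the metric is smooth. It is globally hyperbolic, because $g^{tt}=-1$, the slices of constant $t$ are compact and the metric is independent of $t$. The vector $K=\partial_t$ is Killing and null, with $K^\flat=-\lambda$. We apply Section \ref{sec:complex} with $\varpi=\dd t$, which gives
\begin{align}\label{eq:Hex}
 H=-\dd t\wedge\dd\lambda=-\sin\theta\,\dd t\wedge\dd\theta\wedge(2\cos\theta\,\dd\varphi-\dd x)~.
\end{align}

The vectors
\begin{align}
 e_1=f^{-1}\partial_\theta~,\qquad e_2=\cot\theta\,\partial_\varphi-\sin\theta\,\partial_x
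\end{align}
are orthonormal and orthogonal to $K$. We orient $M$ so that $\wt Y=e_1+\im e_2$. Near the poles,
\begin{align}
 \wt Y\simeq\pm\frac1{n_\pm}\Big(\partial_\varrho+\frac{\im\,n_\pm}{\varrho}\,\partial_\varphi\Big)~,
\end{align}
so \eqref{eq:sign} gives $v_+=v_-=\partial_\varphi$. This is the anti-twist.

By \eqref{eq:parallel}, $\widehat\nabla\wt Y=-2\im(A-V)\wt Y$ modulo $K$, so $2(A-V)=g(\widehat\nabla e_1,e_2)$. The $\theta$-component vanishes. For $X\in\{\partial_t,\partial_\varphi,\partial_x\}$ we have
\begin{align}
 g(\widehat\nabla_Xe_1,e_2)=\frac1{2f}(\partial_\theta g)(X,e_2)+\frac12H(X,e_1,e_2)~.
\end{align}
Using $(\partial_\theta\lambda)(e_2)=1+\cos^2\theta$, we obtain
\begin{align}\label{eq:AmV}
 A-V=\frac{\cos^2\theta\,\dd\varphi-(1+\cos^2\theta)\,\dd t}{2f}~.
\end{align}
Dualizing \eqref{eq:Hex} with $\sqrt{-\det g}=f\sin\theta$ gives the vector $V$ in \eqref{eq:bg} up to a sign, which is fixed by \eqref{eq:iKA}. With its index lowered,
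\begin{align}
 V=-\frac{\sin^2\theta\,\dd\varphi+2\cos\theta\,\dd x-(1+\cos^2\theta)\,\dd t}{2f}~.
\end{align}
Adding this to \eqref{eq:AmV} gives $A$ as in \eqref{eq:bg}. Its flux is $A_\varphi(\pi)-A_\varphi(0)=\chi_-/2$. The background is not boost invariant, so it does not contradict \cite{Arav}.

To continue to $\Sigma\times T^2$, let $y\sim y+2\pi$ and $\beta\ne0$, and substitute in the metric and in all forms
\begin{align}\label{eq:cont}
 \dd t\to-\im\beta\,\dd y~,\qquad\dd\varphi\to\dd\varphi-\omega\,\dd y~,\qquad\dd x\to\dd x+\tau\,\dd y~.
\end{align}
The coefficients of all fields depend only on $\theta$, so this constant change of basis preserves the local equations. It also preserves smoothness at the poles, the flux, and the component $g^{\theta\theta}=f^{-2}$. Up to normalization the Killing vector becomes
\begin{align}\label{eq:K}
 K=\omega\,\partial_\varphi-\tau\,\partial_x+\partial_y~,
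\end{align}
the same as for the twist in \cite{P}. This completes the proof of Result \ref{r2}. By Result \ref{r1}, none of these complex metrics is admissible.

\section{Localization}\label{sec:loc}

We consider one chiral multiplet, of R-charge $r$ and charge $q_G$ under an Abelian gauge or flavour group. As in \cite{P}, a general representation gives a product over weights, and the vector multiplet is obtained from an adjoint chiral multiplet with $r=2$.

\subsection{Toric Orbifold Index}

\paragraph{BPS locus.}
We expand around vanishing matter fields and an invariant gauge field $a$. The BPS equations impose $\iota_K\dd a=0$ and determine the auxiliary field \cite{P}. The scalar of the multiplet couples to $\mathcal A=rA+q_Ga$. By \eqref{eq:iKA}, in the invariant gauge
\begin{align}
 u=-\iota_K\mathcal A
\end{align}
is constant. The scalar is a section of a line orbibundle $\mathcal L$ when
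\begin{align}\label{eq:p}
 \iota_{v_\pm}\mathcal A\to\frac{\fp_\pm}{d_\pm}\quad\text{at the poles},\qquad\fp_\pm\in\mathbb Z~.
\end{align}
Multiplying the scalar by $e^{-\im\fp_\pm\alpha}$ then brings it to a gauge that is smooth on the chart. By \eqref{eq:Apole}, the R-symmetry contributes $r/2$ to each $\fp_\pm$.

\paragraph{One-loop determinant.}
The fields of the multiplet are paired by $L=\wt Y^\mu D_\mu$, where now $D=\dd-\im\mathcal A$. This operator maps sections of $\mathcal L$ to sections of $\mathcal L\otimes\mathcal R^{-2}$. The square $\delta^2$ of the supercharge is proportional to $K^\mu D_\mu$, and \cite{Pestun,CS,P}
\begin{align}\label{eq:det}
 Z^{\rm CM}=\frac{\det_{\coker L}\delta^2}{\det_{\ker L}\delta^2}~.
\end{align}
Kernel and cokernel are computed on smooth sections, separately for each Fourier mode $m\in N^*$ of $T^3$. On the mode $m$, the operator $-\im K^\mu D_\mu$ has eigenvalue $\pair mK+u$.

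Consider a pole, and work in the smooth gauge. The mode $m$ has the form $F(\varrho)e^{\im k\alpha}$ times a plane wave on $T^2$, with $k=k_\pm$ as in \eqref{eq:master}. It is smooth if and only if $F=\varrho^{|k|}G(\varrho^2)$ with $G$ smooth. The vector $\wt Y$ is smooth and transforms under rotations like $\partial_{\bar\xi}$, so
\begin{align}
 \wt Y=c_1\partial_{\bar\xi}+c_2\,\xi^2\partial_\xi+\xi\,c_3^a\partial_{x^a}~,\qquad\wt Y^\mu\mathcal A_\mu=\xi\,c_4~.
\end{align}
The $c_i$ are smooth functions of $\varrho^2$, and $c_1(0)\neq0$ by \eqref{eq:sign}. Hence $L$ raises $k$ by one and acts on the radial function as
\begin{align}
 F\mapsto c(\varrho^2)\Big[F'-\frac k\varrho F+\varrho\,b(\varrho^2)F\Big]~,\qquad c(0)\ne0~,
\end{align}
with $b$ and $c$ smooth. We remove $c$ by division, and $b$ by the integrating factor $\exp\int\varrho\,b\,\dd\varrho$. Both operations preserve smoothness. The target consists of functions $\varrho^{|k+1|}W(\varrho^2)$ with $W$ smooth. In terms of $s=\varrho^2$, the operator that remains is
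\begin{align}
 W=2G'\quad(k\ge0)~,\qquad\qquad W=2\big(sG'+|k|G\big)\quad(k<0)~.
\end{align}
The first map is onto and has a one-dimensional kernel. The second is bijective, with inverse $G(s)=\frac12\int_0^1t^{|k|-1}W(st)\,\dd t$.

For $0<\theta<\pi$ we have $\wt Y^\theta\neq0$, so $L$ is a regular first-order ordinary differential operator. It is onto there and has a one-dimensional kernel. It follows that $L$ is also onto on the patches $\theta\in[0,\pi)$ and $\theta\in(0,\pi]$, with kernels $\mathcal K_\pm$ of dimension one if $k_\pm\ge0$ and zero otherwise. Gluing the two patches gives the exact sequence
\begin{align}
 0\to\ker L\to\mathcal K_+\oplus\mathcal K_-\to\mathbb C\to\coker L\to0~,
\end{align}
in which the middle map is injective on each summand. The mode $m$ therefore contributes one dimension to the kernel if $k_+,k_-\ge0$, one dimension to the cokernel if $k_+,k_-<0$, and nothing otherwise. This proves \eqref{eq:master}. We call the contributing modes \emph{unpaired}.

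\paragraph{Existence of the determinant.}
We prove that the four conditions of Result \ref{r3} are equivalent. In $N^*\otimes\mathbb R$ define
\begin{align}
 \mathcal W=\big\{\nu:\pair\nu{v_+}\pair\nu{v_-}\ge0\big\}~,\qquad\kappa=\det(\Real K,\Imag K,\,\cdot\,)~.
\end{align}
Then $\pair\kappa{v_\pm}=\Delta_\pm$. If $\kappa\neq0$, it spans the kernel of the real-linear map $\nu\mapsto\pair\nu K$.

\emph{(a) implies (b).} Condition (a) says that the line through $\kappa$ meets the closed cone $\mathcal W$ only at the origin. By compactness, $|\pair\nu K|\ge\epsilon|\nu|$ on $\mathcal W$ for some $\epsilon>0$. Condition (a) also excludes $v_+=v_-$. If $v_\pm$ are independent, the unpaired modes lie in a translate of $\mathcal W$. If $v_+=-v_-$, they lie within a bounded distance of the plane $\mathcal W$. In both cases the number of unpaired modes with $|\pair mK|\le\rho$ is $O(\rho^3)$.

\emph{(b) implies (a).} Suppose that (a) fails. Then there is $\nu\neq0$ with $\pair\nu K=0$ and $\pair\nu{v_\pm}\ge0$. If $\kappa\ne0$, take $\nu=\pm\kappa$. If $\kappa=0$, the kernel has dimension at least two, so we can take $\nu$ in it with $\pair\nu{v_+}=0$ and choose its sign. Infinitely many lattice points lie within a fixed distance of the ray $\mathbb R_+\nu$. For these points $\pair mK$ is bounded and $\pair m{v_\pm}$ are bounded below. They are all unpaired when $\fp_\pm$ are sufficiently negative, so (b) fails.

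\emph{(c) implies (a).} For an admissible metric, $T^{0,1}=\wt\Pi$ is an almost complex structure and so orients $M$. Since $K\in T^{0,1}$, the vectors $\Real K$ and $\Imag K$ form a positively oriented basis of a complex line at every point. At the poles this line is tangent to $T^2$, so $\Delta_\pm\neq0$. By \eqref{eq:sign}, the frame $(\partial_\varrho,v_\pm,\Real K,\Imag K)$ is positively oriented near each pole. We have $\partial_\varrho=\partial_\theta$ at one pole and $\partial_\varrho=-\partial_\theta$ at the other, so $\Delta_+$ and $\Delta_-$ have opposite signs.

\emph{(a) implies (d).} Since $\Delta_\pm\ne0$, the fields $\Real K$ and $\Imag K$ are independent at every point of $M$. Take an invariant Riemannian metric and keep it on the orthogonal complement of their span. Redefine it on the span so that the two fields are orthonormal. Then $K$ is null. Choose the orientation for which \eqref{eq:sign} gives the required sign of $v_+$. By the previous step, the sign of $v_-$ is the one that satisfies (a), as required.

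Finally (d) implies (c), and the proof of Result \ref{r3} is complete.

When (a) holds, the $O(\rho^3)$ bound and Hadamard's factorization theorem give a meromorphic function of $u$, of order at most three, with the zeros and poles of \eqref{eq:master}. It is unique up to the exponential of a cubic polynomial, which is the ambiguity denoted by $\doteq$. Up to this factor, it depends on the metric only through $K$ and $v_\pm$.

\subsection{Four-Dimensional Spindle Index}

We insert \eqref{eq:spindledata} and \eqref{eq:K}, with $\Imag\tau>0$. Then
\begin{align}\label{eq:crit}
 \Delta_+\Delta_-=-\sigma\,(\Imag\tau)^2~,
\end{align}
so (a) holds for the twist and fails for the anti-twist, whatever the value of $\omega$. Define
\begin{align}
 \mu_\pm=\lceil\fp_\pm/n_\pm\rceil~,\qquad\fb=1-\sigma\mu_+-\mu_-~,\qquad w=u+\frac\omega2(\mu_--\sigma\mu_+)~,\qquad z=e^{2\pi\im w}~.
\end{align}
These $\fb$ and $z$ are the ones of \cite{P}, where $\fp_+$ denotes our $-\sigma\fp_+$. The conditions $k_\pm\ge0$ become $-\sigma m_\varphi\ge\mu_+$ and $m_\varphi\ge\mu_-$. For fixed $m_\varphi$, the product over the modes of $T^2$ has the zeros of $\theta(e^{2\pi\im(u+\omega m_\varphi)};p)$, where $\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$. We will use
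\begin{align}\label{eq:shift}
 \Gamma_e(qz;q,p)=\theta(z;p)\,\Gamma_e(z;q,p)~,\qquad\Gamma_e(pz;q,p)=\theta(z;q)\,\Gamma_e(z;q,p)~.
\end{align}

\paragraph{Twist.}
For $\fb\ge0$ the kernel consists of the $\fb$ values $\mu_-\le m_\varphi\le-\mu_+$. For $\fb<0$ the cokernel consists of the $|\fb|$ values $-\mu_+<m_\varphi<\mu_-$. In both cases $u+\omega m_\varphi$ runs over $w+\omega j$ with $j=\frac{1-|\fb|}2,\dots,\frac{|\fb|-1}2$. Since $\theta(z^{-1};p)\doteq\theta(z;p)$,
\begin{align}
 Z^{\rm CM}_{\sigma=+1}\doteq\prod_j\theta(z^{-1}q^j;p)^{-{\rm sgn}\,\fb}=\frac{\Gamma_e\big(z^{-1}q^{(1-\fb)/2};q,p\big)}{\Gamma_e\big(z^{-1}q^{(1+\fb)/2};q,p\big)}~.
\end{align}
This is the formula of \cite{P}. It now holds for every toric complex metric with non-degenerate orbits.

\paragraph{Anti-twist.}
The backgrounds of Section \ref{sec:anti} have non-degenerate orbits, so \eqref{eq:master} applies to them. Up to cancelling pairs, the denominator contains the modes with $m_\varphi\ge\mu_+$ and the numerator those with $m_\varphi\le\mu_--1$. Hence
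\begin{align}\label{eq:antiprod}
 Z^{\rm CM}_{\sigma=-1}=\prod_{\ell\ge0}\ \prod_{m_x,m_y\in\mathbb Z}\frac{w-\omega\big(\ell+\frac{1+\fb}2\big)-\tau m_x+m_y}{w+\omega\big(\ell+\frac{\fb-1}2\big)-\tau m_x+m_y}~.
\end{align}
This is the unregularized product that was proposed in \cite{P} from the fixed-point formula, now derived on an actual background. Each $\ell$ places a pole in every fundamental cell of $\mathbb Z+\tau\mathbb Z$. If $1,\tau,\omega$ are independent over $\mathbb Q$, different modes have different eigenvalues, so these poles are distinct and all but finitely many per cell survive cancellation. They therefore accumulate, and no meromorphic function has the zeros and poles of \eqref{eq:antiprod}. If instead $\omega\in\mathbb Q+\tau\mathbb Q$, the eigenvalues have infinite multiplicity. The same conclusions hold on every anti-twisted toric background with non-degenerate orbits and Killing vector \eqref{eq:K}.

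The conjecture \eqref{eq:conj} can also be excluded without any assumption on the metric. On $\Sigma\times T^2$ the large gauge transformation $e^{\im x}$ acts on a multiplet of unit charge by $z\to pz$. An anomaly can multiply the determinant only by a nowhere vanishing factor, so its zeros and poles must be invariant under this map. But \eqref{eq:shift} gives
\begin{align}
 \frac{Z_{\rm conj}(pz)}{Z_{\rm conj}(z)}\doteq\theta\big(z\,q^{(\fb-1)/2};q\big)\,\theta\big(p^{-1}z^{-1}q^{(1+\fb)/2};q\big)~,
\end{align}
and the right-hand side has zeros for every $\fb$.

The step that fails in \cite{P} is the replacement of the product over $\ell\ge0$ and $m_x,m_y\in\mathbb Z$ at each pole by an elliptic gamma function. This changes the multiplicity of every mode in a half-lattice $m_x>0$ or $m_x<0$. For the twist the two poles involve the same half-lattice and the changes cancel. For the anti-twist they involve opposite half-lattices.

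\subsection{Branched Lens Index}

\paragraph{One-loop determinant.}
Let $v_\pm$ be independent and assume (a). Write $N=N_0\oplus\mathbb Zv_0$, where $N_0$ is the set of lattice points in the plane of $v_\pm$. Then $\orb=S^3/\Gamma$ with $\Gamma=N_0/(\mathbb Zd_+v_++\mathbb Zd_-v_-)$. The component of $K$ along $v_0$ is non-zero, since otherwise $\Delta_\pm=0$. We may therefore rescale $K$ to
\begin{align}
 K=v_0+\omega_1\,d_+v_++\omega_2\,d_-v_-~.
\end{align}
Condition (a) becomes $\Imag\omega_1\Imag\omega_2>0$. Reversing $v_0$ and $K$ if necessary, we take both imaginary parts positive. The eigenvalues are
\begin{align}
 \pair m{v_0}+\omega_1k_++\omega_2k_-+w~,\qquad w=u+\omega_1\fp_++\omega_2\fp_-~.
\end{align}
Here $\pair m{v_0}$ runs over $\mathbb Z$. Independently, $(k_+,k_-)$ runs over a coset $\mathcal C$ of a sublattice of index $|\Gamma|$ in $\mathbb Z^2$. With $q_i=e^{2\pi\im\omega_i}$ and $z=e^{2\pi\im w}$, we obtain the convergent product
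\begin{align}\label{eq:general}
 Z^{\rm CM}_{S^3/\Gamma\times S^1}\doteq\frac{\prod_{k\in\mathcal C:\;k_\pm<0}\big(1-z^{-1}q_1^{-k_+}q_2^{-k_-}\big)}{\prod_{k\in\mathcal C:\;k_\pm\ge0}\big(1-z\,q_1^{k_+}q_2^{k_-}\big)}~.
\end{align}
The group $\Gamma$ need not be cyclic or act freely.

The branched lens space of \cite{P} has base angle $\varphi$ and fibre angle $\psi$. In terms of integers $t_\pm$ with $n_+t_--n_-t_+=1$, its data are
\begin{align}
 d_\pm v_\pm=-n_\pm\partial_\varphi+n\,t_\pm\partial_\psi~,\qquad v_0=\partial_t~.
\end{align}
Our $q_{1,2}$ are the $n$-th roots of those in \cite{P}. We have $k_\pm=-n_\pm m_\varphi+n\,t_\pm m_\psi-\fp_\pm$, and so
\begin{align}\label{eq:cong}
 n_-k_+-n_+k_-=\fh-n\,m_\psi~,\qquad\fh=n_+\fp_--n_-\fp_+~.
\end{align}
The congruence $n_-k_+-n_+k_-\equiv\fh$ modulo $n$ defines a coset of index $n=|\Gamma|$, which must then be $\mathcal C$. Setting $(k_+,k_-)=(-1-i,-1-j)$ in the numerator of \eqref{eq:general} gives \eqref{eq:lens}.

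In \cite{P} the numerator of \eqref{eq:lens} appears without the shift $n_--n_+$. There both of the paired fields are given integer momentum along the fibre, in a gauge where $Y$ carries the phase $e^{\im(n_--n_+)\psi/n}$. This is consistent only if $n$ divides $n_--n_+$. Otherwise $\mathcal R^2$ has a non-trivial holonomy along the fibre, and the shift accounts for it.

Two examples confirm the shift. For $(n,n_+,n_-)=(2,1,2)$ the group $\Gamma$ reverses the sign of the second coordinate of $\mathbb C^2$. The underlying complex surface is then a primary Hopf surface with parameters $(q_1,q_2^2)$, and for $\fh=0$ equation \eqref{eq:lens} gives $\Gamma_e(z;q_1,q_2^2)$, as it should. Without the shift the numerator would contain odd powers of $q_2$. For $(n_+,n_-)=(n-1,1)$ the space is the smooth lens space $L(n,-1)$, and \eqref{eq:lens} agrees with equation (3.9) of \cite{CGS}, where the shift by two is traced to the same R-symmetry holonomy.

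\paragraph{Reduction to three dimensions.}
Send $n\to\infty$ with $n_\pm$, $\fp_\pm$, $q_{1,2}$ and $z$ fixed. By \eqref{eq:cong}, the modes with $m_\psi\neq0$ have $|k_+|+|k_-|\ge(n-|\fh|)/\max(n_+,n_-)$. They lie in the tail of an absolutely convergent product, so their contribution to the right-hand side of \eqref{eq:general} tends to one. The modes with $m_\psi=0$ have $k_\pm=n_\pm\ell-\fp_\pm$ with $\ell\in\mathbb Z$. Set
\begin{align}
 \mu_\pm=\lceil\fp_\pm/n_\pm\rceil~,\quad\fb=1+\mu_+-\mu_-~,\quad q=q_1^{n_+}q_2^{n_-}~,\quad{\sf y}=z\,q_1^{-\fp_+}q_2^{-\fp_-}q^{(\mu_++\mu_-)/2}~.
\end{align}
Up to pairs of factors that cancel to monomials, the denominator retains $\ell\ge\mu_+$ and the numerator retains $\ell\le\mu_--1$. Therefore
\begin{align}
 \lim_{n\to\infty}Z^{\rm CM}_{\Lambda\times S^1}\doteq\frac{\big({\sf y}^{-1}q^{(1+\fb)/2};q\big)_\infty}{\big({\sf y}\,q^{(\fb-1)/2};q\big)_\infty}~.
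\end{align}
This is the one-loop determinant of the anti-twisted spindle index of \cite{IMP1}. For $n_\pm=1$ it reduces to the known limit from the lens index to the three-dimensional superconformal index \cite{BNY}.

\end{document}
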